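# A short proof that almost periodic algebras of infinite rational rank have infinite stable rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mortini and Rupp proved that the algebra of almost periodic functions with spectrum in a semigroup $\Lambda\subseteq\mathbb R$ has infinite Bass and topological stable rank whenever $\Lambda$ spans an infinite-dimensional space over $\mathbb Q$. We give a one-page proof whose only non-elementary input is Brouwer's fixed point theorem. The proof maps all almost periodic functions, by a single homomorphism, to continuous functions on a ball.

## 1. Introduction

Write $e_\lambda(t)=e^{i\lambda t}$ for $\lambda,t\in\mathbb R$. A *trigonometric polynomial* is a finite complex linear combination of the $e_\lambda$. The algebra $\mathrm{AP}$ is the closure of the trigonometric polynomials in the supremum norm $\|\cdot\|$.

Throughout, $\Lambda\subseteq\mathbb R$ contains $0$ and is closed under addition, and $d(\Lambda)$ is the dimension of its span over $\mathbb Q$. Let $\mathrm{AP}_\Lambda$ be the set of functions in $\mathrm{AP}$ with Bohr spectrum in $\Lambda$. Equivalently (see [1]), it is the closed linear span of $\{e_\lambda:\lambda\in\Lambda\}$, so it is a unital Banach algebra.

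Let $A$ be a commutative unital algebra. A tuple $u\in A^n$ is *unimodular*, written $u\in U_n(A)$, if $\sum_j b_ju_j=1$ for some $b\in A^n$. A tuple $(f,g)\in U_{n+1}(A)$, with $f\in A^n$ and $g\in A$, is *reducible* if $f+gh\in U_n(A)$ for some $h\in A^n$.

- The *Bass stable rank* $\operatorname{bsr}A$ is the least $n\ge1$ such that every tuple in $U_{n+1}(A)$ is reducible.
- For normed $A$, the *topological stable rank* $\operatorname{tsr}A$ is the least $n\ge1$ such that $U_n(A)$ is dense in $A^n$.

Each rank is $\infty$ if no such $n$ exists.

**Theorem** (Mortini–Rupp [5, Theorem 3.5]). *If $d(\Lambda)=\infty$, then $\operatorname{bsr}\mathrm{AP}_\Lambda=\operatorname{tsr}\mathrm{AP}_\Lambda=\infty$.*

### Previous work

Suárez [9] proved that $\operatorname{tsr}\mathrm{AP}=\infty$. This settles the case $\Lambda=\mathbb R$, because the two ranks agree for commutative $C^*$-algebras. Mikkola and Sasane [3] studied the stable ranks of $\mathrm{AP}$, of $\mathrm{AP}^+=\mathrm{AP}_{[0,\infty)}$, and of related convolution algebras.

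Mortini [4] proved that the infinite polydisc algebra has infinite Bass stable rank, and his short argument was adapted to bounded Dirichlet series in [7]. It applies Brouwer's theorem after evaluating at points $(z,\bar z,0,\dots)$ inside the polydisc. Such evaluations are not available for general $\Lambda$. For instance, if $\Lambda$ is a group, every character of $\mathrm{AP}_\Lambda$ has modulus one on each $e_\lambda$.

The only earlier proof of the full theorem that I know is the one in [5], and the comparison below is with that proof. It is quoted as an input in [6]. The sequel [8] determines the ranks for several semigroups with $d(\Lambda)=1$.

### What is new

The proof in [5] starts from a hypothetical reduction $f+gh$ and then builds a torus that depends on $h$. It approximates $h$ by trigonometric polynomials, enlarges the set of frequencies, and clears denominators. It then uses Kronecker's theorem to carry a lower bound from the line to the torus. The common denominator $s$ is not known in advance, so non-reducibility on the torus must be proved for a whole family of polydisc tuples, using branches of $s$-th roots.

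We reverse the order. We first construct **one homomorphism, defined on all of $\mathrm{AP}$, that sends certain elements of $\mathrm{AP}_\Lambda$ exactly to the coordinate functions of a ball**. It applies to every $h$, so the frequencies of $h$ never have to be examined. None of the steps just listed is needed. We also need no reduction to positive frequencies and no appeal to the inequality $\operatorname{bsr}\le\operatorname{tsr}$, since one fixed point argument handles both ranks.

The simplification lies in this arrangement, and the individual ingredients have precedents. The lemma below is a form of the classical fact that characters of the discrete group $\mathbb R$ give characters of $\mathrm{AP}$. We prove it in full, using the power trick from Bohr's proof of Kronecker's theorem [2, §23.9]. The obstruction $(z,1-|z|^2)$ is the standard one, going back to Vaserstein [10]. Sums of two exponentials are already used in [5].

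Section 2 contains the entire proof. Section 3 gives three by-products, including a bound for finite $d(\Lambda)$ and a stronger structural statement for infinite $d(\Lambda)$.

## 2. The proof

**Lemma.** *Let $K$ be a compact space and let $L:\mathbb R\to C(K,\mathbb R)$ be $\mathbb Q$-linear. Then there is a contractive unital algebra homomorphism $\Phi:\mathrm{AP}\to C(K,\mathbb C)$ with $\Phi(e_\lambda)=e^{iL(\lambda)}$ for all $\lambda\in\mathbb R$.*

*Proof.* Let $p=\sum_{j=1}^N a_je_{\lambda_j}$ with distinct $\lambda_j$. Direct integration gives
$$a_j=\lim_{T\to\infty}\frac1T\int_0^T p(t)e^{-i\lambda_jt}\,dt,$$
so $p$ determines its coefficients and $|a_j|\le\|p\|$. Hence $\Phi(p):=\sum_j a_je^{iL(\lambda_j)}$ is well defined, and $\|\Phi(p)\|\le N\|p\|$. Since $L$ is additive, $\Phi$ is a unital homomorphism on the trigonometric polynomials.

Every frequency of $p^k$ has the form $\sum_j m_j\lambda_j$ with integers $0\le m_j\le k$. Thus $p^k$ has at most $(k+1)^N$ terms, and the same estimate gives
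$$\|\Phi(p)\|^k=\|\Phi(p^k)\|\le (k+1)^N\|p\|^k .$$
Taking $k$-th roots and letting $k\to\infty$ yields $\|\Phi(p)\|\le\|p\|$. Now extend $\Phi$ to $\mathrm{AP}$ by continuity. $\square$

*Proof of the Theorem.* Fix $n\ge1$. Let $B$ be the closed unit ball of $\mathbb C^n$ for the Euclidean norm $|\cdot|$. Write its coordinates as $z_j=x_j+ix_{n+j}$, with $x_1,\dots,x_{2n}$ real.

**Step 1: the homomorphism.** Choose $\mathbb Q$-linearly independent numbers $\alpha_1,\beta_1,\dots,\alpha_{2n},\beta_{2n}$ in $\Lambda$. Extending them to a basis of $\mathbb R$ over $\mathbb Q$, we obtain a $\mathbb Q$-linear map $L:\mathbb R\to C(B,\mathbb R)$ with
$$L(\alpha_k)=\arccos x_k,\qquad L(\beta_k)=-\arccos x_k\qquad(1\le k\le 2n).\tag{1}$$
Let $\Phi$ be given by the Lemma, and put $c_k=\tfrac12(e_{\alpha_k}+e_{\beta_k})\in\mathrm{AP}_\Lambda$. Then
$$\Phi(c_k)=\cos(\arccos x_k)=x_k .$$

**Step 2: the tuple.** Define $f=(f_1,\dots,f_n)$ and $g$ by
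$$f_j=c_j+ic_{n+j},\qquad g=1-\sum_{k=1}^{2n}c_k^2 .$$
Since $\sum_{j=1}^n(c_j-ic_{n+j})f_j+g=1$, we have $(f,g)\in U_{n+1}(\mathrm{AP}_\Lambda)$. Moreover, $\Phi(f_j)=z_j$ and $\Phi(g)=1-|z|^2$.

**Step 3: the fixed point.** We claim that $u\in\mathrm{AP}^n$ is not unimodular, even in $\mathrm{AP}$, if either

- (a) $u=f+gh$ for some $h\in \mathrm{AP}^n$, or
- (b) $\sum_j\|u_j-f_j\|\le1$.

Consider the continuous map $F=(\Phi(u_1),\dots,\Phi(u_n)):B\to\mathbb C^n$. In both cases,
$$|F(z)-z|\le1\qquad\text{whenever }|z|=1.\tag{2}$$
In case (a) this holds because $\Phi(g)$ vanishes on the sphere, and in case (b) because $\Phi$ is contractive.

Suppose that $\sum_jb_ju_j=1$ with $b_j\in\mathrm{AP}$. Applying $\Phi$ shows that $F$ has no zero, so $-F/|F|$ is a continuous map of $B$ into itself. By Brouwer's theorem it has a fixed point $z$. Then $|z|=1$ and $F(z)=-|F(z)|\,z$, so
$$|F(z)-z|=|F(z)|+1>1.$$
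This contradicts (2) and proves the claim.

By (a), the tuple $(f,g)$ is not reducible. By (b), $f$ is not in the closure of $U_n(\mathrm{AP}_\Lambda)$. Since $n$ was arbitrary, both stable ranks are infinite. $\square$

## 3. By-products

Nothing in this section is needed for the Theorem.

### Finite rational rank

The proof above, like the one in [5], uses $4n$ independent frequencies. A different choice of $L$ lowers this number to $2n+1$.

**Proposition 1.** *If $d=d(\Lambda)$ is finite, then both stable ranks of $\mathrm{AP}_\Lambda$ are at least $\lceil d/2\rceil$.*

*Proof.* Let $n\geq 1$ satisfy $2n+1\le d$, and choose $\mathbb Q$-linearly independent $\alpha_0,\alpha_1,\dots,\alpha_{2n}\in\Lambda$. Take a $\mathbb Q$-linear map $L:\mathbb R\to C(B,\mathbb R)$ with
$$L(\alpha_k)=\arccos x_k\quad(1\le k\le2n),\qquad L(\alpha_0)=-\sum_{k=1}^{2n}\arccos x_k .$$
For $1\le k\le 2n$, put
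$$\beta_k=\sum_{0\le j\le 2n,\ j\ne k}\alpha_j\in\Lambda.$$
Then (1) holds. Independence was used in Section 2 only to obtain (1), so the rest of that proof applies. Hence neither rank equals any $n\le(d-1)/2$. $\square$

For odd $d$ this bound is best possible. Indeed, if $\Lambda$ is the group generated by $d$ rationally independent reals, both ranks equal $\lfloor d/2\rfloor+1$ [5, Theorem 3.6].

### General subalgebras

The same proof gives the extension to arbitrary subalgebras in [5, Theorem 5.1].

**Proposition 2.** *Let $\alpha_1,\beta_1,\alpha_2,\beta_2,\dots$ be $\mathbb Q$-linearly independent reals, and put $q_k=e_{\alpha_k}+e_{\beta_k}-1$. Let $A$ be a complex subalgebra of $\mathrm{AP}$, not necessarily closed, containing $1$ and every $q_k$. Then $\operatorname{bsr}A=\infty$, and no tuple $(q_1,\dots,q_n)$ is a uniform limit of tuples in $U_n(A)$.*

*Proof.* The algebra $A$ contains $c_k=(q_k+1)/2$. Step 2 therefore gives $(f,g)\in U_{n+1}(A)$, and Step 3 shows that this tuple is not reducible. Thus $\operatorname{bsr}A=\infty$.

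For the second assertion, put $w_j=1+z_j/2$ on $B$ for $1\le j\le n$. Then $\operatorname{Re}w_j>0$ and $|w_j|<2$. Using the principal argument, we may choose a $\mathbb Q$-linear map $L:\mathbb R\to C(B,\mathbb R)$ with
$$L(\alpha_j)=\arg w_j+\arccos\frac{|w_j|}2,\qquad L(\beta_j)=\arg w_j-\arccos\frac{|w_j|}2 .$$
This is the decomposition used in [5, Lemma 3.3]. It gives $\Phi(e_{\alpha_j}+e_{\beta_j})=|w_j|e^{i\arg w_j}=w_j$, and so $\Phi(2q_j)=z_j$. Case (b) of Step 3 now applies with $2q_j$ in place of $f_j$. Hence $(2q_1,\dots,2q_n)$ is not a limit of unimodular tuples, and neither is $(q_1,\dots,q_n)$. $\square$

### Every separable $C(K)$ is a quotient

Using infinitely many frequencies at once gives a structural explanation of the Theorem.

**Proposition 3.** *If $d(\Lambda)=\infty$, then for every nonempty compact metric space $K$ there is a contractive unital homomorphism of $\mathrm{AP}_\Lambda$ onto $C(K,\mathbb C)$.*

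*Proof.* Let $v_1,v_2,\dots$ be a dense sequence in the closed unit ball of $C(K,\mathbb R)$. Choose $\mathbb Q$-linearly independent $\alpha_1,\beta_1,\alpha_2,\beta_2,\dots$ in $\Lambda$, and a $\mathbb Q$-linear map $L:\mathbb R\to C(K,\mathbb R)$ with
$$L(\alpha_k)=\arccos v_k,\qquad L(\beta_k)=-\arccos v_k.$$
With $\Phi$ from the Lemma and $c_k=\frac12(e_{\alpha_k}+e_{\beta_k})$, we have $\Phi(c_k)=v_k$.

Let $v\in C(K,\mathbb R)$ with $\|v\|\le1$. Starting from $r_0=v$, choose $k_m$ with $\|r_m-v_{k_m}\|\le\frac12$ and put $r_{m+1}=2(r_m-v_{k_m})$. Every $r_m$ lies in the unit ball, and $v=\sum_{j<m}2^{-j}v_{k_j}+2^{-m}r_m$. Therefore
$$v=\sum_{j=0}^\infty2^{-j}v_{k_j}=\Phi\Big(\sum_{j=0}^\infty2^{-j}c_{k_j}\Big)\in\Phi(\mathrm{AP}_\Lambda).$$
Such functions $v$ span $C(K,\mathbb C)$, so $\Phi$ maps $\mathrm{AP}_\Lambda$ onto $C(K,\mathbb C)$. $\square$
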